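\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}

\title{Flat manifolds, doubly even codes and spin cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Flat manifold, almost flat manifold, spin cobordism, real moment-angle manifold, Coxeter group, doubly even code}

\begin{abstract}
It is shown that there are closed flat spin manifolds which do not bound a spin manifold for any choice of spin structure. They exist exactly in the dimensions $8k+1$ and $8k+2$ with $k\geq 1$. This answers a problem of Davis and Fang on almost flat manifolds in the negative. Moreover, in each dimension $8k+2\geq 26$ we find a flat spin manifold which, for every spin structure, is not even spin cobordant to a homotopy sphere. We also answer the second part of their problem: the holonomy map of a flat manifold can represent a nonzero oriented bordism class.
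\end{abstract}

\maketitle

\section{Introduction}

Almost flat manifolds were introduced by Gromov~\cite{Gromov78}. By his work and that of Ruh~\cite{Ruh82}, they are the \emph{infra-nilmanifolds}. Such a manifold $M$ is the quotient of a nilmanifold by a free affine action of a finite \emph{holonomy group} $G$, and this covering is classified by the \emph{holonomy map} $h\colon M\to BG$. Flat manifolds are those for which the nilmanifold is a torus. Hamrick and Royster~\cite{HR82} proved that every flat manifold is a boundary. Farrell and Zdravkovska~\cite{FZ83} and Yau~\cite{Yau93} conjectured the same for almost flat manifolds, and Davis and Fang~\cite{DF16} proved this when the Sylow $2$-subgroup of $G$ is cyclic or generalized quaternion. In the introduction of~\cite{DF16} they pose two finer questions.
\begin{itemize}
\item[(a)] Does every almost flat spin manifold bound a spin manifold, if one is allowed to change its spin structure?
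\item[(b)] Is the class $[M,h]\in\Omega_*(BG)$ always zero?
\end{itemize}
The proviso in (a) is needed because the circle and the $2$-torus each carry one non-bounding spin structure. The closest earlier result on (b) that we know is due to Gilkey, Miatello and Podest\'a~\cite{GMP10}. They showed that a flat spin manifold whose holonomy group has odd prime order is trivial in the reduced spin bordism of $BG$.

We answer both questions negatively, already for flat manifolds. A related setting appears in the work of Kuroki, Masuda and Yu~\cite{KMY}, who study geometric structures on small covers and real moment-angle manifolds by viewing their fundamental groups inside a right-angled Coxeter group. They show that the infra-solvmanifolds among these spaces all come from the cube. Our first examples correspond to other subgroups of the Coxeter group of the cube, for which (a) becomes a problem on quadratic functions over $\Z_2=\Z/2\Z$. Our main results are as follows. Manifolds are smooth, and flat or almost flat manifolds are closed, connected and of positive dimension.

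\begin{thm}
There is an $n$-dimensional flat spin manifold which is a spin boundary for none of its spin structures if and only if $n\geq 9$ and $n\equiv 1,2 \pmod 8$. No almost flat manifold of dimension less than $9$ has this property $\mathrm{(see\ Corollary~\ref{Cor:Bounding}\ and\ Theorem~\ref{thm:Main})}$.
\end{thm}

\begin{thm}
Flat spin manifolds and homotopy spheres are related as follows.
\begin{itemize}
\item[(i)] An $n$-dimensional flat spin manifold with holonomy group $(\Z_2)^r$ fails to be a spin boundary exactly when $n\in\{8k+1,8k+2\}$, $r=4k$, and the spin structure is trivial on the translation lattice. If $k\geq 1$, it is then spin cobordant to a homotopy sphere $\mathrm{(see\ Proposition~\ref{Prop:Elementary})}$.
\item[(ii)] In each dimension $8k+2\geq 26$ there is a flat spin manifold which is spin cobordant to a homotopy sphere for none of its spin structures $\mathrm{(see\ Theorem~\ref{thm:NotSphere})}$.
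\end{itemize}
\end{thm}

\begin{thm}
The oriented bordism class $[M,h]\in\Omega^{SO}_*(BG)$ is nonzero for an almost flat $3$-manifold with $G=\Z_3$ and for a flat $5$-manifold with $G=(\Z_3)^2$ $\mathrm{(see\ Theorem~\ref{thm:Holonomy})}$.
\end{thm}

Here is the plan of the paper. In section 2 we express the $KO$-characteristic numbers of a flat spin manifold through its holonomy representation (Lemma~\ref{Lem:Formula}). In section 3 we treat free quotients of the real moment-angle manifold of the cube and construct the counterexamples to (a) (Theorem~\ref{thm:Main}). The main point is to make the translation lattice invisible to cohomology with $\Z_2$-coefficients in degree one, so that no change of spin structure can remove the obstruction. In section 4 we use a non-abelian holonomy group to obtain an obstruction independent of the $\alpha$-invariant (Theorem~\ref{thm:NotSphere}), and we propose two problems. Section 5 answers (b).

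\section{Spin structure and characteristic numbers}

Suppose $M=\Gamma\backslash\R^n$ is an oriented flat manifold. Sending an isometry to its linear part gives an exact sequence
\begin{equation}\label{Equ:Bieberbach}
1\longrightarrow\Lambda\longrightarrow\Gamma\longrightarrow G\longrightarrow 1,
\end{equation}
where $\Lambda$ is the translation lattice and $G\subset SO(n)$ is the holonomy group. The spin structures on $M$ correspond to the homomorphisms $s\colon\Gamma\to\Spin(n)$ which lift $\Gamma\to SO(n)$ (see~\cite{Pfaffle00,MP06}). Any two of them differ by a homomorphism $\Gamma\to\{\pm1\}$.

\begin{defi}[Holonomy Type]
We say that $s$ is of \emph{holonomy type} if it is trivial on $\Lambda$. In this case we regard $s$ as a homomorphism $G\to\Spin(n)$.
\end{defi}

Let $\Delta$ be the complex spinor representation of $\Spin(n)$, of dimension $2^{[n/2]}$. If $g\in SO(n)$ has rotation angles $\theta_1,\dots,\theta_{[n/2]}$, then a lift $\tilde g$ of $g$ satisfies
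\begin{equation}\label{Equ:Trace}
\tr_\Delta(\tilde g)=\pm\prod_j 2\cos(\theta_j/2).
\end{equation}
In particular, this trace is zero whenever $-1$ is an eigenvalue of $g$.

For a closed spin $n$-manifold $N$ and $E\in KO(N)$, let $\alpha(N;E)\in KO^{-n}(pt)$ be the value of $E$ on the $KO$-fundamental class. The \emph{$\alpha$-invariant} of $N$ is $\alpha(N)=\alpha(N;1)$. The \emph{$KO$-characteristic numbers} of $N$ are the elements $\alpha(N;E)$ where $E$ is an integral polynomial in the exterior powers of $TN$. They are determined by the Pontryagin numbers if $4\mid n$. They lie in $\Z_2$ if $n\equiv1,2\pmod 8$, and they vanish for all other $n$. We will use three classical theorems.

\begin{thm}[Anderson--Brown--Peterson~\cite{ABP67}]\label{thm:ABP}
Two closed spin $n$-manifolds are spin cobordant if and only if they have the same Stiefel--Whitney numbers and the same $KO$-characteristic numbers.
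\end{thm}

\begin{thm}[Atiyah--Singer~\cite{AS71}, see also~\cite{Hitchin74,LM89}]\label{thm:AS}
Let $N$ be a closed Riemannian spin manifold of dimension $8k+d$, where $d\in\{1,2\}$. Let $E$ be a real vector bundle with a metric connection, and let $D_E$ be the Dirac operator on complex spinors with coefficients in $E$. Then $\frac1d\dim_\C\ker D_E$ is an integer, and its residue modulo $2$ is $\alpha(N;E)$.
\end{thm}

\begin{thm}[Hamrick--Royster~\cite{HR82}]\label{thm:HR}
All Stiefel--Whitney numbers of a flat manifold are zero.
\end{thm}

A real representation $V$ of $G$ defines a flat bundle over $M$, which we also denote by $V$. The tangent bundle and its exterior powers are of this form. The count of harmonic spinors in the next lemma is known (see Miatello and Podest\'a~\cite{MP06}).

\begin{lem}\label{Lem:Formula}
Let $(M,s)$ be a flat spin manifold of dimension $8k+d$, where $d\in\{1,2\}$, and let $V$ be a real representation of $G$. If $s$ is not of holonomy type, then $\alpha(M;V)=0$. If $s$ is of holonomy type, then
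\begin{equation}\label{Equ:Formula}
\frac{1}{d\,|G|}\sum_{g\in G}\tr_\Delta(s(g))\,\tr_V(g)
\end{equation}
is an integer whose residue modulo $2$ is $\alpha(M;V)$.
\end{lem}
\begin{proof}
Since $M$ and $V$ are flat, we have $D_V^2=\nabla^*\nabla$. So $\ker D_V$ consists of the parallel sections, and these form the space $(\Delta\otimes_\R V)^\Gamma$. If $s$ is not of holonomy type, some translation acts on $\Delta\otimes_\R V$ by $-1$, and the space is zero. Otherwise its dimension is the average over $G$ of the character of $\Delta\otimes_\R V$. Now apply Theorem~\ref{thm:AS}.
\end{proof}

\begin{cor}\label{Cor:Bounding}
An $n$-dimensional flat spin manifold $(M,s)$ is a spin boundary if $n\not\equiv1,2\pmod 8$, or if $s$ is not of holonomy type. Every almost flat spin manifold of dimension $n\leq 8$ is a spin boundary for some spin structure.
\end{cor}
\begin{proof}
An almost flat manifold has a parallelizable finite cover, so its Pontryagin numbers are zero. The first claim thus follows from Theorem~\ref{thm:ABP}, Theorem~\ref{thm:HR} and Lemma~\ref{Lem:Formula}. The second is clear for the circle and the $2$-torus. For $3\leq n\leq 8$ it holds because $\Omega_n^{\Spin}=0$ for $n=3,5,6,7$, while $\Omega_4^{\Spin}$ and $\Omega_8^{\Spin}$ are detected by Pontryagin numbers (see~\cite{ABP67}).
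\end{proof}

\section{Real moment-angle manifold, doubly even code and $\alpha$-invariant}

By Corollary~\ref{Cor:Bounding}, a flat counterexample to (a) can only have spin structures of holonomy type. This excludes small covers. Indeed, an almost flat small cover of dimension $n$ is a real Bott manifold, and so has $H^1(M;\Z_2)\cong(\Z_2)^n$ (see~\cite{KMY}). If it is spin, its holonomy group is a diagonal subgroup of $SO(n)$, and at most $2^{n-1}$ of its $2^n$ spin structures are of holonomy type. So we turn to other quotients of the same real moment-angle manifold.

Let $W$ be the right-angled Coxeter group of the cube $P=[0,\frac12]^n$, generated by the reflections of $\R^n$ in its facets. Its commutator subgroup is the lattice $\Z^n$. The real moment-angle manifold of $P$ is $\R\mathcal Z_P=\R^n/\Z^n$, and there is an exact sequence (see~\cite{DJ91,KMY})
\begin{equation}\label{Equ:Coxeter}
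1\longrightarrow\pi_1(\R\mathcal Z_P)\longrightarrow W\longrightarrow(\Z_2)^{2n}\longrightarrow 1.
\end{equation}
The group $(\Z_2)^{2n}$ acts on each circle factor of $\R\mathcal Z_P$ by sign changes and half-translations.

Let $G=(\Z_2)^r$. Choose linear forms $\chi_j,\ell_j\colon G\to\Z_2$ for $1\leq j\leq n$ such that $\chi=(\chi_1,\dots,\chi_n)$ is injective. They embed $G$ in $(\Z_2)^{2n}$ by the rule
\begin{equation}\label{Equ:Action}
(g\cdot p)_j=(-1)^{\chi_j(g)}p_j+\tfrac12\ell_j(g),\qquad p\in\R^n/\Z^n.
\end{equation}
Let $\Gamma\subset W$ be the preimage of $G$ in~\eqref{Equ:Coxeter}. Its translation lattice is $\Z^n$ and its group of linear parts is $G$. We define
\begin{equation}\label{Equ:q}
q_j=\ell_j(1+\chi_j)\colon G\longrightarrow\Z_2,\qquad 1\leq j\leq n.
\end{equation}
These functions describe the extension~\eqref{Equ:Bieberbach}. They are familiar from the study of flat manifolds of diagonal type (see~\cite{LPPS19}).

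\begin{defi}[Doubly Even Code]
A linear subspace of $(\Z_2)^n$ is a \emph{doubly even code} if the number of nonzero entries of each of its elements is divisible by $4$.
\end{defi}

The relation of such codes to $\Spin(n)$, used in (iii) below, is well known (see Wood~\cite{Wood89}).

\begin{lem}\label{Lem:Dictionary}
With the above notation, the following hold.
\begin{itemize}
\item[(i)] If $0$ is the only common zero of $q_1,\dots,q_n$, then $G$ acts freely on $\R\mathcal Z_P$.
\item[(ii)] If $q_1,\dots,q_n$ are linearly independent, then every homomorphism $\Gamma\to\Z_2$ vanishes on $\Z^n$.
\item[(iii)] If $\chi(G)$ is doubly even, then the linear action of $G$ lifts to a homomorphism $G\to\Spin(n)$.
\end{itemize}
\end{lem}
\begin{proof}
We have $q_j(g)=1$ exactly when $g$ acts on the $j$-th circle as a half-translation. This gives (i).

For (ii), lift $g$ to $\gamma\in\Gamma$ by taking $\ell_j(g)\in\{0,1\}$ in~\eqref{Equ:Action}. Then $\gamma^2$ is the translation by $\sum_j q_j(g)e_j$, where $e_1,\dots,e_n$ is the standard basis. A homomorphism $\varphi\colon\Gamma\to\Z_2$ kills $\gamma^2$. Hence $\sum_j\varphi(e_j)q_j=0$, and so each $\varphi(e_j)$ is zero.

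For (iii), the sign change in the coordinates $j_1,\dots,j_w$ is covered by the elements $\pm e_{j_1}\cdots e_{j_w}$ of the Clifford algebra. Their square is $1$ when $4\mid w$. So the preimage of $G$ in $\Spin(n)$ has exponent $2$. It is therefore a vector space over $\Z_2$, and its projection to $G$ splits.
\end{proof}

Recall that homotopy spheres with $\alpha=1$ exist in the dimensions $8k+1$ and $8k+2$ for all $k\geq1$, by work of Milnor and Adams (see~\cite{Hitchin74,LM89}). The next proposition applies to any lattice, and not only to the actions~\eqref{Equ:Action}.

\begin{prop}\label{Prop:Elementary}
Let $(M,s)$ be an $n$-dimensional flat spin manifold with holonomy group $(\Z_2)^r$. The following are equivalent.
\begin{itemize}
\item[(i)] $(M,s)$ is not a spin boundary.
\item[(ii)] $\alpha(M)\neq0$.
\item[(iii)] $s$ is of holonomy type, and $n\in\{8k+1,8k+2\}$ and $r=4k$ for some $k\geq 0$.
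\end{itemize}
If these hold with $k\geq1$, then $(M,s)$ is spin cobordant to a homotopy sphere.
\end{prop}
\begin{proof}
By Corollary~\ref{Cor:Bounding}, all three statements are false unless $s$ is of holonomy type and $n=8k+d$ with $d\in\{1,2\}$. So assume both. Then $\dim\Delta=d\cdot2^{4k}$. Every $g\neq1$ in $G$ has the eigenvalue $-1$, so by~\eqref{Equ:Trace} only $g=1$ contributes to~\eqref{Equ:Formula}. That number is therefore $2^{4k-r}\dim V$. Its integrality gives $r\leq4k$, and we obtain
\[
\alpha(M)\equiv2^{4k-r}\pmod 2,\qquad \alpha(M;V)=(\dim V)\,\alpha(M).
\]
The three statements are now equivalent by Theorems~\ref{thm:ABP} and~\ref{thm:HR}. A homotopy sphere $\Sigma$ is stably parallelizable, so its Stiefel--Whitney numbers vanish and its $KO$-characteristic numbers are $\alpha(\Sigma;E)=(\operatorname{rank}E)\,\alpha(\Sigma)$. Taking $\alpha(\Sigma)=1$ proves the last claim.
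\end{proof}

It remains to satisfy all three conditions of Lemma~\ref{Lem:Dictionary} with $r=4k$. We use the following building block.

\begin{exam}\label{Exam:Hamming}
Let $H=(\Z_2)^4$ have coordinates $x,y,z,t$. Define $\chi_j$ and $\ell_j$ by the table below. The last column is computed from~\eqref{Equ:q}, using $u^2=u$ in $\Z_2$.
\[
\begin{array}{c|l|l|l}
j&\chi_j&\ell_j&q_j\\ \hline
0&t&x&x+xt\\
1&t+x&y&y+yt+xy\\
2&t+y&y+z&z+yt+zt+yz\\
3&t+x+y&z&z+zt+xz+yz\\
4&t+z&x&x+xt+xz\\
5&t+x+z&y&y+yt+xy+yz\\
6&t+y+z&x&x+xt+xy+xz\\
7&t+x+y+z&x&xt+xy+xz
\end{array}
\]
The code $\chi(H)$ consists of the lists of values of the affine functions on $(\Z_2)^3$. This is the extended Hamming code. Its elements have $0$, $4$ or $8$ nonzero entries, so it is doubly even. The same group of sign changes appears in Joyce's orbifolds $T^8/(\Z_2)^4$~\cite{Joyce96}.
\end{exam}

\begin{lem}\label{Lem:Hamming}
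The functions in Example~\ref{Exam:Hamming} have the following properties.
\begin{itemize}
\item[(i)] The only common zero of $t,q_1,\dots,q_7$ is $0$.
\item[(ii)] The ten functions $q_0,\dots,q_7,t,z$ are linearly independent.
\end{itemize}
\end{lem}
\begin{proof}
At a common zero we have $t=0$ and $x=q_6+q_7=0$. Then $y=q_1=0$, and then $z=q_3=0$. This proves (i).

The span of the ten functions in (ii) contains $t$, $z$ and
\[
x=q_6+q_7,\quad xz=q_0+q_4,\quad xy=q_4+q_6,\quad yz=q_1+q_5.
\]
So it also contains
\begin{gather*}
xt=q_0+x,\qquad yt=q_2+q_3+xz,\\
y=q_1+yt+xy,\qquad zt=q_3+z+xz+yz.
\end{gather*}
These are ten distinct square-free monomials, so the span has dimension ten.
\end{proof}

\begin{thm}\label{thm:Main}
Let $n=8k+d$ with $k\geq1$ and $d\in\{1,2\}$. There is an $n$-dimensional flat spin manifold $M$ with holonomy group $(\Z_2)^{4k}$ such that $\alpha(M)=1$ for every spin structure. In particular, $M$ is not the boundary of any compact spin manifold.
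\end{thm}
\begin{proof}
Let $G=H^k$. Write its elements as $(h_1,\dots,h_k)$ with $h_i=(x_i,y_i,z_i,t_i)$. We index the first $8k$ coordinates of $\R^n$ by pairs $(i,j)$ with $1\leq i\leq k$ and $0\leq j\leq7$, and we put
\[
\chi_{ij}=\chi_j(h_i),\qquad
\ell_{ij}=\begin{cases}t_{i+1},&\text{if $j=0$ and $i<k$;}\\ \ell_j(h_i),&\text{otherwise.}\end{cases}
\]
For the coordinate $8k+1$ we take $\chi=0$ and $\ell=t_1$. If $d=2$, then for the coordinate $8k+2$ we take $\chi=0$ and $\ell=z_1$. The functions~\eqref{Equ:q} of these two coordinates are $t_1$ and $z_1$. The map $\chi$ is injective, and its image is doubly even.

\smallskip
\textbf{Claim-1:} The $n$ functions~\eqref{Equ:q} have no common zero other than $0$.
\smallskip

At a common zero we have $t_1=0$. Since $q_{i0}=t_{i+1}(1+t_i)$ for $i<k$, we get $t_2=\dots=t_k=0$ one after another. Then each $h_i$ is zero by Lemma~\ref{Lem:Hamming}(i).

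\smallskip
\textbf{Claim-2:} These $n$ functions are linearly independent.
\smallskip

For $i<k$, the monomial $t_it_{i+1}$ occurs only in $q_{i0}$. So this function takes part in no linear relation. Each of the other functions depends on a single $h_i$ and vanishes at $h_i=0$. Those which depend on a given $h_i$ are distinct members of the list in Lemma~\ref{Lem:Hamming}(ii). Restricting a relation to each factor of $H^k$ proves Claim-2.

\smallskip
By Lemma~\ref{Lem:Dictionary}(i) and (iii), $M=\R\mathcal Z_P/G$ is a flat manifold with a spin structure of holonomy type. By Lemma~\ref{Lem:Dictionary}(ii), all of its spin structures are of holonomy type. The theorem follows from Proposition~\ref{Prop:Elementary}, which applies to either orientation.
\end{proof}

\begin{rem}
By~\cite{HR82} and Ontaneda~\cite[Theorem A]{Ontaneda20}, the manifold $M$ above is the cusp section of a complete negatively curved manifold of finite volume with exactly one cusp. Theorem~\ref{thm:Main} shows that such a manifold is never spin.
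\end{rem}

\section{Non-abelian holonomy and homotopy spheres}

Each manifold in Theorem~\ref{thm:Main} becomes a spin boundary after taking the connected sum with a homotopy sphere. So one might try to repair (a) in the following way.

\smallskip
\noindent\textbf{Question:} Is every flat spin manifold, with a suitable spin structure, spin cobordant to a homotopy sphere?
\smallskip

The answer is again no. By Proposition~\ref{Prop:Elementary}, we have to go beyond diagonal holonomy to see this. We keep the half-translations of section 3 on most coordinates and add rotations of order $4$ in three planes.

\subsection{The holonomy group}

Let $r\geq3$ with $r\equiv3\pmod4$, and put $m=r+3$ and $n=2r+20$. Thus $n$ runs through $26,34,42,\dots$. We write
\[
\R^n=\C^m\oplus\R^7\oplus\R^7.
\]
Let $A\subset SU(m)$ be the group of diagonal matrices $\zeta=(\zeta_1,\dots,\zeta_m)$ with $\zeta_j^4=1$ for $j\leq3$ and $\zeta_j^2=1$ for $j>3$. It has order $2^{r+4}$.

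Let $U\cong(\Z_2)^3$ act on $\R^7=\R^3\oplus\R^4$ by the signs $\chi_1,\dots,\chi_7$ of Example~\ref{Exam:Hamming}, with $t=0$. On each of $\R^3$ and $\R^4$ it induces exactly the even sign changes. It is faithful on $\R^4$, and an element is trivial on $\R^3$ if and only if its four signs on $\R^4$ agree.

Finally, let $\tau$ act as complex conjugation on $\C^m$ and as $-1$ on $\R^7\oplus\R^7$. It changes $r+17$ signs, and this number is divisible by $4$. We define
\[
G=(A\times U\times U)\rtimes\langle\tau\rangle\subset SO(n),\qquad |G|=2^{r+11}=2\dim\Delta.
\]
For $g=(\zeta,u_1,u_2)\tau^\delta$ we use the following homomorphisms $G\to\Z_2$, besides $\delta$ itself.
\begin{itemize}
\item $\eta_j$ is given by $\zeta_j^2=(-1)^{\eta_j}$ for $1\leq j\leq3$. Note that $\eta_1+\eta_2+\eta_3=0$.
\item $\xi_j$ is given by $\zeta_{j+3}=(-1)^{\xi_j}$ for $1\leq j\leq r$. We set $\xi_{r+1}=\xi_1$.
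\item For $i=1,2$, the signs of $g$ on the $i$-th copy of $\R^3$ are $(-1)^{\sigma_{ij}}$, $1\leq j\leq3$. Its signs on the $i$-th copy of $\R^4$ are $(-1)^{\omega_{ij}}$, $1\leq j\leq4$. We set $\omega_{i5}=\omega_{i1}$.
\end{itemize}
The values of $\delta$, $\eta_1,\eta_2$, $\xi_1,\dots,\xi_r$ and of the $\omega_{ij}$ with $j\leq3$ can be prescribed independently.

\begin{lem}\label{Lem:Numbers}
The inclusion $G\subset SO(n)$ lifts to $\Spin(n)$. Moreover, if a flat manifold $M$ has holonomy group $G$, then $\alpha(M;TM-n)=1$ for every spin structure of holonomy type. Both values of $\alpha(M)$ occur among these spin structures.
\end{lem}
\begin{proof}
The simply connected group $SU(m)\subset SO(n)$ has a unique continuous lift to $\Spin(n)$. The diagonal group $U\times U\times\langle\tau\rangle$ is given by a doubly even code, so it lifts by Lemma~\ref{Lem:Dictionary}(iii). It normalizes $SU(m)$, and by uniqueness the lift of $SU(m)$ is equivariant for conjugation. So the two lifts combine to a lift $s_0$ of $G$. For $\zeta\in A$ we have
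\[
\tr_\Delta(s_0(\zeta))=2^7\prod_{j=1}^m(1+\zeta_j),
\]
since $\Delta$ restricts to $2^7$ copies of $\Lambda^*\C^m$ on $SU(m)$.

Let $S\subset A$ consist of the six elements for which $(\zeta_1,\zeta_2,\zeta_3)$ is a permutation of $(\ii,-\ii,1)$ and all other entries are $1$. Apart from the identity, these are the only elements of $G$ without the eigenvalue $-1$. Each $g\in S$ has trace $n-4$ on $\R^n$, and $\tr_\Delta(s_0(g))=\frac12\dim\Delta$.

Any lift of $G$ has the form $\varepsilon s_0$ for a homomorphism $\varepsilon\colon G\to\{\pm1\}$. Put $c=\sum_{g\in S}\varepsilon(g)$. Modulo squares in $A$, the set $S$ consists of the three nontrivial elements of a group $(\Z_2)^2$, each taken twice. So $c=6$ or $c=-2$. These values occur for $\varepsilon=1$ and $\varepsilon=(-1)^{\eta_1}$. Formula~\eqref{Equ:Formula} with $d=2$ gives
\[
\alpha(M)\equiv\frac{2+c}{8},\qquad \alpha(M;TM)\equiv\frac{2n+c(n-4)}{8}\pmod 2.
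\]
The two numbers are $1$ and $n-3$ if $c=6$, and they are $0$ and $1$ if $c=-2$. Since $n$ is even, $\alpha(M;TM-n)=\alpha(M;TM)=1$ in both cases.
\end{proof}

\subsection{The action on a torus}

Let $D\subset\Z^3$ be the lattice of vectors with even coordinate sum. The group $G$ preserves the lattice
\[
\Lambda=\Z[\ii]^m\oplus(D\oplus\Z^4)\oplus(D\oplus\Z^4).
\]
Write the last $r$ complex coordinates as $a_j+\ii\,b_j$, $1\leq j\leq r$, and the coordinates of the $i$-th copy of $\R^4$ as $w_{i1},\dots,w_{i4}$. We call these $2r+8$ real coordinates \emph{ordinary}. For $g\in G$ we define $v(g)\in\R^n/\Lambda$ by giving its components.
\begin{itemize}
\item In each of the first three complex coordinates it is $\xi_1(1+\ii)/2$.
\item In the $i$-th copy of $\R^3/D$ it is $k_i\cdot(\frac12,\frac12,\frac12)$, where $\zeta_i=(\ii)^{k_i}$.
\item In an ordinary coordinate it is $\ell/2$, with $\ell$ as in the table below.
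\end{itemize}
The table also shows the sign $(-1)^\chi$ of $g$ on the coordinate, and $q=\ell(1+\chi)$.
\[
\begin{array}{l|l|l|l}
\text{coordinate}&\chi&\ell&q\\ \hline
a_1&\xi_1&\xi_2+\delta&(\xi_2+\delta)(1+\xi_1)\\
a_j\ (j\geq2)&\xi_j&\xi_{j+1}&\xi_{j+1}(1+\xi_j)\\
b_1&\xi_1+\delta&\omega_{11}&\omega_{11}(1+\xi_1+\delta)\\
b_2&\xi_2+\delta&\delta&\delta\xi_2\\
b_j\ (j\geq3)&\xi_j+\delta&\omega_{21}&\omega_{21}(1+\xi_j+\delta)\\
w_{ij}&\omega_{ij}&\omega_{i,j+1}&\omega_{i,j+1}(1+\omega_{ij})
\end{array}
\]

\begin{lem}\label{Lem:Free}
The maps $p\mapsto gp+v(g)$ define a free action of $G$ on $\R^n/\Lambda$.
\end{lem}
\begin{proof}
We need $v(gg')=v(g)+gv(g')$. Outside the two copies of $\R^3/D$ this holds because $v$ is a homomorphism into a group of $G$-fixed points. The point $(\frac12,\frac12,\frac12)\in\R^3/D$ has order $4$. It is fixed by the even sign changes and negated by $\tau$. Since $\tau$ also inverts $A$, the identity holds in these components too.

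Suppose $g$ has a fixed point. Then every function $q$ in the table vanishes at $g$. If $\delta=1$, the row $b_2$ gives $\xi_2=0$, and the rows $a_2,\dots,a_r$ give $\xi_3=\dots=\xi_r=\xi_1=0$. Then $q=1$ in the row $a_1$, which is a contradiction.

So $\delta=0$. Now the rows $a_j$ show that all $\xi_j$ are equal, and the rows $w_{ij}$ show that $\omega_{i1}=\dots=\omega_{i4}$ for $i=1,2$. Hence $g$ acts on both copies of $\R^3/D$ by translations. These must be trivial, so $\zeta_1=\zeta_2=1$. Then $g$ acts on the first complex coordinate by a translation, which forces $\xi_1=0$. Thus all $\xi_j$ vanish, and $\zeta_3=1$ because $\det\zeta=1$. Finally, the rows $b_1$ and $b_3$ give $\omega_{11}=\omega_{21}=0$. Therefore $g=1$.
\end{proof}

Let $M=\Gamma\backslash\R^n$ be the quotient of this action. It is a flat manifold with translation lattice $\Lambda$ and holonomy group $G$.

\begin{lem}\label{Lem:Squares}
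Every homomorphism $\varphi\colon\Gamma\to\Z_2$ vanishes on $\Lambda$.
\end{lem}
\begin{proof}
The restriction of $\varphi$ to $\Lambda$ is $G$-invariant. So for $j\leq3$ it takes the same value $c_j$ on the vectors $1$ and $\ii$ of the $j$-th complex coordinate. The group $G$ induces all sign changes on each copy of $D$, so $\varphi$ kills $2\Z^3\subset D$. Hence on the $i$-th copy of $D$ it has the form $(p_1,p_2,p_3)\mapsto\sum_jc_{ij}p_j$ with $c_{ij}\in\Z_2$. Put $Q=\sum\varphi(e)\,q_e$, where $e$ runs over the basis vectors of the ordinary coordinates and $q_e$ is taken from the table.

If $\delta=1$, or if $\eta_1=\eta_2=0$, then $g^2=1$. The square of a lift $p\mapsto gp+v$ of such an element is the translation by $v+gv$. The equation $\varphi(v+gv)=0$ reads
\begin{equation}\label{Equ:Squares}
\sum_{j=1}^3c_j\,\xi_1(\eta_j+\delta)+\sum_{i=1}^2\sum_{j=1}^3c_{ij}\,\eta_i(1+\sigma_{ij})+Q=0.
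\end{equation}
For the first sum, let $\nu=(1+\ii)/2$. Then $\nu+\zeta_j\bar\nu$ equals $1$ or $\ii$ if $\eta_j=0$, and it equals $0$ or $1+\ii$ if $\eta_j=1$. Also $\nu\pm\nu$ equals $0$ or $1+\ii$. The second sum uses $k_i\equiv\eta_i\pmod2$.

The function $Q$ does not involve the $\eta_j$. So we may take $\delta=1$ and subtract from~\eqref{Equ:Squares} the same equation with $\eta_1=\eta_2=0$. We get
\[
\xi_1\sum_jc_j\eta_j+\sum_i\eta_i\sum_jc_{ij}(1+\sigma_{ij})=0.
\]
Here $(1+\sigma_{i1},1+\sigma_{i2},1+\sigma_{i3})$ can be any vector of $(\Z_2)^3$ with sum zero. Taking $\xi_1=0$, we find $c_{i1}=c_{i2}=c_{i3}$. So $\varphi$ vanishes on both copies of $D$. Taking $\xi_1=1$, we then find $c_1=c_2=c_3$.

Next take $\eta_1=\eta_2=0$ in~\eqref{Equ:Squares}. This gives the identity $c_1\xi_1\delta+Q=0$ in the independent variables $\delta$, $\xi_1,\dots,\xi_r$ and $\omega_{ij}$ with $j\leq3$. Since $r\geq3$, the monomial $\xi_j\xi_{j+1}$ occurs only in the row $a_j$. The monomials $\omega_{11}\xi_1$, $\delta\xi_2$ and $\omega_{21}\xi_j$ $(j\geq3)$ occur only in the rows $b_1$, $b_2$ and $b_j$ respectively. So all these rows have coefficient zero in $Q$, and then $c_1=0$. It remains to treat the rows $w_{ij}$. Let $(\omega_{i1},\dots,\omega_{i4})$ run through the four cyclic shifts of $(0,0,1,1)$, with the other variables zero. Each shift makes exactly one of these functions nonzero, a different one each time. So their coefficients vanish as well.
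\end{proof}

\begin{thm}\label{thm:NotSphere}
For every $n=8k+2\geq26$ there is an $n$-dimensional flat spin manifold $M$ with $\alpha(M;TM-n)=1$ for every spin structure. Hence $M$ is never spin cobordant to a stably parallelizable manifold, and in particular never to a homotopy sphere. Some of its spin structures have $\alpha(M)=0$.
\end{thm}
\begin{proof}
Take the manifold $M$ constructed above. By Lemma~\ref{Lem:Numbers} it has a spin structure of holonomy type, and by Lemma~\ref{Lem:Squares} it has no other kind. So the stated values are given by Lemma~\ref{Lem:Numbers}. The number $\alpha(N;TN-n)$ is a spin cobordism invariant, and it is zero when $N$ is stably parallelizable.
\end{proof}

We have not determined all spin cobordism classes of flat manifolds, and we do not claim that the bound $26$ is sharp.

\smallskip
\noindent\textbf{Problem-1:} Determine the subgroup of $\Omega_n^{\Spin}$ generated by flat manifolds. Is its rank bounded independently of $n$?

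\smallskip
\noindent\textbf{Problem-2:} Is every flat spin manifold of dimension $8k+1\geq9$ spin cobordant to a homotopy sphere?

\section{Holonomy map and equivariant signature}

We now turn to question (b), where we read $\Omega_*$ as oriented bordism. The tool is the following case of the $G$-signature theorem.

\begin{thm}[Atiyah--Singer~\cite{AS68}]\label{thm:Signature}
Suppose a finite group $G$ acts on a closed oriented manifold $Z$ of dimension $2m$, preserving the orientation. Then $g\mapsto\mathrm{Sign}(g,Z)$ is a virtual character of $G$, which vanishes at the identity if $m$ is odd. Up to a sign depending only on $m$, the number $\mathrm{Sign}(g,Z)$ is a sum of contributions from the components of the fixed set of $g$.
\begin{itemize}
\item[(i)] An isolated fixed point contributes $\prod_j\frac{\lambda_j+1}{\lambda_j-1}$, if $g$ acts on the oriented tangent space $\C^m$ with eigenvalues $\lambda_1,\dots,\lambda_m$.
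\item[(ii)] A torus of positive dimension with equivariantly trivial normal bundle contributes zero.
\end{itemize}
\end{thm}

Let $\rho=e^{2\pi\ii/3}$ and $E=\C/\Z[\rho]$. Multiplication by $\rho$ fixes three points $0,p,-p$ of $E$, and they form a subgroup.

\begin{exam}\label{Exam:Nil}
Let $L\to E$ be the holomorphic line bundle of the divisor $0$. Multiplication by $\rho$ lifts naturally to $L$, acting on the fibers over $0,p,-p$ by $\rho,1,1$. Composing with the scalar $\rho$ gives an action of $\Z_3$ with fiber weights $\rho^2,\rho,\rho$. Choose an invariant Hermitian metric of constant curvature on $L$, and let $Y_1$ be the unit disk bundle. Then $\partial Y_1$ is a Heisenberg nilmanifold, and $\Z_3$ acts on it freely by isometries of a left-invariant metric. So $M_1=\partial Y_1/\Z_3$ is an almost flat $3$-manifold. Its holonomy group is $\Z_3$, since the generator rotates $E$.
\end{exam}

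\begin{exam}\label{Exam:Flat}
Let $(a,b)\in(\Z_3)^2$ act on $Y_2=E\times E\times D^2$ by
\[
(z_1,z_2,z_3)\longmapsto(\rho^az_1,\ \rho^bz_2+ap,\ \rho^bz_3).
\]
On the boundary $5$-torus, this map moves $z_3$ if $b\neq0$, and it moves $z_2$ if $b=0$ and $a\neq0$. So the action on $\partial Y_2$ is free. Its linear part is faithful. Hence $M_2=\partial Y_2/(\Z_3)^2$ is a flat $5$-manifold with holonomy group $(\Z_3)^2$.
\end{exam}

\begin{thm}\label{thm:Holonomy}
The classes $[M_1,h]\in\Omega_3^{SO}(B\Z_3)$ and $[M_2,h]\in\Omega_5^{SO}(B(\Z_3)^2)$ are nonzero.
\end{thm}
\begin{proof}
Suppose $[M_i,h]=0$, and let $G$ be the holonomy group of $M_i$. Then $\partial Y_i$ bounds a compact oriented manifold with a free $G$-action. Gluing it to $Y_i$, we get a closed oriented $G$-manifold $Z$ in which each nontrivial element has the same fixed set as in $Y_i$. We apply Theorem~\ref{thm:Signature}, using
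\[
\frac{\rho^{\pm1}+1}{\rho^{\pm1}-1}=\mp\frac{\ii}{\sqrt3}.
\]

For $i=1$, the generator has three fixed points, with eigenvalues $(\rho,\rho^2)$, $(\rho,\rho)$ and $(\rho,\rho)$. Their contributions add up to $\frac13-\frac13-\frac13=-\frac13$. This is not an algebraic integer, so it cannot be a value of a virtual character.

For $i=2$, an element $(a,0)$ with $a\neq0$ has no fixed point. An element $(0,b)$ with $b\neq0$ fixes three tori with equivariantly trivial normal bundles. So the character vanishes when $ab=0$. If $ab\neq0$, there are nine fixed points, all with eigenvalues $(\rho^a,\rho^b,\rho^b)$. Their contributions add up to $\rho^a-\rho^{-a}$. Up to sign, the multiplicity of the linear character $(a,b)\mapsto\rho^a$ is therefore
\[
\frac19\cdot2\sum_{a\in\Z_3}(\rho^a-\rho^{-a})\rho^{-a}=\frac23.
\]
This is not an integer, which is again a contradiction.
\end{proof}

\begin{rem}
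Both $M_1$ and $M_2$ are spin, because they have parallelizable covers of odd degree. By Theorem~\ref{thm:Holonomy}, their classes in $\Omega_*^{\Spin}(BG)$ are nonzero for every spin structure. Since $\Omega_3^{\Spin}=\Omega_5^{\Spin}=0$, these are reduced classes. So the vanishing theorem of~\cite{GMP10} extends neither to almost flat manifolds with holonomy group $\Z_3$ nor to flat manifolds with holonomy group $(\Z_3)^2$.
\end{rem}

\end{document}
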